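# The cohomology of $\overline M_{0,n}$ is a permutation representation in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $H^{2i}(\overline M_{0,n};\mathbb Q)$ has a basis permuted by the full symmetric group $S_n$, for all $n$ and $i$. This answers a question of Ramadas and Silversmith. For general $n$ the answer was known only for $i\le 3$ and $i\ge n-6$. The result holds over every local ring in which $2$ is invertible, with a single explicit $S_n$-set, and the condition on $2$ cannot be dropped. We deduce the same property for the supermaximal models of Callegaro and Gaiffi, and for the rational cohomology of all spaces of genus zero stable maps to projective space.

## 1. Introduction

The minimal De Concini–Procesi model of the braid arrangement of type $A_{n-2}$ is the moduli space $\overline M_{0,n}$ of stable $n$-pointed rational curves over $\mathbb C$. The visible action of $S_{n-1}$ on the model therefore extends to a "hidden" action of $S_n$.

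Yuzvinsky's monomial basis of the cohomology [Yu, Ga] is permuted by $S_{n-1}$, but not by $S_n$. Callegaro and Gaiffi [CG] extended the hidden action to a larger "supermaximal" model. They also found actions of larger symmetric groups on Yuzvinsky's monomials, which, as they point out, are not compatible with the geometric action. For the geometric action, the following question was posed by Ramadas and Silversmith [RS, Question 1] and again by Choi, Kiem and Lee [CKL1, Question 1.1(2)].

> Does every $H^{2i}(\overline M_{0,n};\mathbb Q)$ have a basis permuted by $S_n$?

### Previous results

The character of $H^{2i}(\overline M_{0,n})$ can be computed [Ge, CKL1, CKL2], but the known formulas involve signs. The following was known about the question.

* The answer is yes for $i=1$, by Farkas and Gibney [FG]. Ramadas [Ra] found a second basis.
* It is yes for $i=2$, and by computation for $n\le 10$, by Ramadas and Silversmith [RS].
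* The ungraded sum $\bigoplus_i H^{2i}$ is a permutation representation. This follows from the invariant exceptional collection of Castravet and Tevelev [CT2].
* The answer is yes for $i\le 3$ and $i\ge n-6$, and $H^{2i}\oplus H^{2i+2}$ is always a permutation representation, by Choi, Kiem and Lee [CKL1].

The survey [CK, §2.2] of August 2026 records the last result and states the general case as an expectation.

### New results

**Theorem A.** *For all $n\ge3$ and $i\ge 0$ there is a finite $S_n$-set $\mathcal B_{n,i}$ such that*
$$H^{2i}(\overline M_{0,n};\Lambda)\cong\Lambda[\mathcal B_{n,i}]$$
*as $\Lambda[S_n]$-modules, for every commutative local ring $\Lambda$ in which $2$ is invertible. In particular this holds over $\mathbb Q$ and over every field of odd characteristic.*

By Keel's theorem [Ke], the same statement holds for the Chow groups.

The orbits of $\mathcal B_{n,i}$ are listed in Theorem 4.3. Their stabilizers are products of iterated wreath products of symmetric groups. Counting fixed points and orbits gives subtraction-free formulas for the graded character and for the Betti numbers of $\overline M_{0,n}/S_n$. The $S_n$-set is explicit, but the isomorphism comes from cancellation of modules, and we do not express the basis vectors in terms of boundary classes.

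The condition on $2$ is needed. For every even $n\geq 6$, Hassett, Tschinkel and Zhang [HTZ, Theorem 1] found a subgroup $G\subset S_n$ with $H^1(G,\operatorname{Pic}\overline M_{0,n})=\mathbb Z/2$. Hence $H^2(\overline M_{0,n};\mathbb Z_{(2)})$ is not a permutation module for these $n$.

**Theorem B.**

1. *Let $X$ be obtained from $\overline M_{0,n}$ by a sequence of blow-ups, each along an $S_n$-stable disjoint union of closed boundary strata. Then every $H^{2i}(X;\Lambda)$ is a permutation $\Lambda[S_n]$-module, for $\Lambda$ as in Theorem A. This applies to the supermaximal models of* [CG] *with their hidden action.*
2. *For all $n,r,d,i$, the space $H^{2i}(\overline M_{0,n}(\mathbb P^r,d);\mathbb Q)$ is a permutation representation of $S_n$.*

Theorem A is not a formal consequence of the existence of an invariant exceptional collection. The Losev–Manin surface, a del Pezzo surface of degree six, has a full exceptional collection invariant under $S_2\times S_3$ [CT1]. Yet an element of order six has trace $-1$ on its $H^2$.

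### Method

Choi, Kiem and Lee computed $(1+t)$ times the graded character of $H^*(\overline M_{0,n})$ in terms of weighted rooted trees. In Section 3 we prove their relation at the level of modules and divide it by $1+t$ in closed form. This writes the cohomology as a difference of two explicit permutation modules.

In Section 4 we cancel every negative term. Most are cancelled by singling out a canonical branch of a forest, in the spirit of Otter's enumeration of unrooted trees [Ot]. This can fail when branches are repeated. For those terms we use an isomorphism between the permutation modules of two non-isomorphic $S_n$-sets (Lemma 2.1).

## 2. Species and forests

### 2.1. Species

The integral cohomology of $\overline M_{0,n}$ is torsion-free and lies in even degrees [Ke]. A local ring in which $2$ is invertible is a $\mathbb Z_{(p)}$-algebra for some odd prime $p$. So it suffices to prove Theorem A for $\Lambda=\mathbb Z_{(p)}$, with a set $\mathcal B_{n,i}$ independent of $p$. We fix this $\Lambda$ in Sections 2–4. A reader interested only in rational coefficients may take $\Lambda=\mathbb Q$.

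A *species* $\mathcal V$ is a sequence of graded $\Lambda[S_n]$-modules $\mathcal V_n$, $n\ge0$, each free of finite rank over $\Lambda$. We call $n$ the *arity*. The product
$$(\mathcal V\mathcal W)_n=\bigoplus_{a+b=n}\operatorname{Ind}_{S_a\times S_b}^{S_n}\mathcal V_a\otimes\mathcal W_b$$
is symmetric monoidal, with no Koszul signs. We write $1$, $t$ and $x$ for the rank one species in (arity, degree) $(0,0)$, $(0,1)$ and $(1,0)$.

Let $\operatorname{Sym}^m\mathcal V$ denote the $S_m$-coinvariants of $\mathcal V^m$. We use it only in two situations, and in both it is again free over $\Lambda$. If $\mathcal V_0=0$, then $S_m$ freely permutes the summands of $\mathcal V^m$, which are indexed by ordered set partitions. If $m=2$, then $\mathcal V^2=\operatorname{Sym}^2\mathcal V\oplus\operatorname{Alt}^2\mathcal V$ is the eigenspace decomposition of the swap.

Let $K_n$ be the Grothendieck group of $\Lambda[S_n]$-lattices under direct sum. We compute in the ring $K=\prod_n K_n[t]$, in which $1+t$ is not a zero divisor.

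**Two species with the same class in $K$ are isomorphic.** Indeed, $\mathbb Z_{(p)}[S_n]$-lattices are isomorphic if their $p$-adic completions are, and the Krull–Schmidt theorem holds over $\mathbb Z_p[S_n]$ [CR, §§6 and 30].

### 2.2. Trees and forests

We define trees and forests recursively.

* A *forest* is a finite multiset of trees. We write forests additively, with $0$ for the empty forest. The number of trees in $F$, counted with multiplicity, is $|F|$.
* A *tree* is either the leaf $\bullet$, or a pair $(k,C)$, where $C$ is a forest and $k$ is an integer with $1\le k\le |C|-2$.

Thus $(k,C)$ has a root of weight $k$, and its branches are the members of $C$. Leaves are unlabelled. We write $\ell(F)$ for the number of leaves of $F$. There are finitely many forests with a given number of leaves, so all sums below are finite in each arity.

Attach a species to each tree and forest by
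$$[\bullet]=x,\qquad [(k,C)]=t^k[C],\qquad \Big[\sum_T m_T\,T\Big]=\prod_T\operatorname{Sym}^{m_T}[T].$$
Concretely, $[F]$ is the transitive permutation module on the labellings of the leaves of $F$ by $1,\dots,\ell(F)$, taken up to automorphisms of $F$. It lies in degree equal to the sum of all weights in $F$. By definition,
$$[A+B]=[A][B]\quad\text{if $A$ and $B$ have no tree in common.}\tag{2.1}$$

For an unordered pair of forests, put $[\{A,B\}]=[A][B]$ if $A\ne B$, and $[\{A,A\}]=\operatorname{Sym}^2[A]$. This is also a transitive permutation module. Finally, put
$$Q=\sum_F[F].$$

The next lemma is a module version of the classical identity $\prod_j(1-zx_j)^{-1}(1+zx_j)^{-1}=\prod_j(1-z^2x_j^2)^{-1}$.

**Lemma 2.1.** *For every forest $D$,*
$$\sum_{\substack{\{A,B\}\\A+B=D}}[\{A,B\}]=\sum_{\substack{(A,B),\ A+B=D\\ |B|\text{ even}}}[A][B].\tag{2.2}$$
*Moreover,*
$$\operatorname{Alt}^2Q=Q\sum_{|B|\text{ odd}}[B].\tag{2.3}$$

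*Proof.* Let $U=\Lambda^{\oplus2}$, and let $\tau$ exchange the two coordinates. For $D=\sum m_TT$, consider the species with involution
$$\mathcal S_D=\prod_T\operatorname{Sym}^{m_T}([T]\otimes U).$$
By the binomial formula for symmetric powers, each basis of $U$ gives a decomposition $\mathcal S_D\cong\bigoplus_{A+B=D}[A][B]$, indexed by ordered pairs.

For the standard basis, $\tau$ maps the summand $(A,B)$ to the summand $(B,A)$ by swapping the factors. For the basis $(1,1),(1,-1)$, it acts on the summand $(A,B)$ by $(-1)^{|B|}$. Comparing the $+1$ eigenspaces gives (2.2).

The standard basis identifies $\bigoplus_D\mathcal S_D$ with $Q^2$ and $\tau$ with the swap. Comparing the $-1$ eigenspaces gives (2.3). ∎

For a forest $C$, consider the unordered pairs $\{C_1,C_2\}$ with $C_1+C_2=2C$. Let $\mathcal E(C)$ be the set of those with $|C_1|,|C_2|$ even, where $C_1=C_2$ is allowed. Let $\mathcal O(C)$ be the set of those with $|C_1|,|C_2|$ odd and $C_1\ne C_2$.

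**Corollary 2.2.** *For every forest $C$,*
$$\sum_{\mathcal E(C)}[C_1][C_2]=\operatorname{Sym}^2[C]+\sum_{\mathcal O(C)}[C_1][C_2].$$

*Proof.* Take $D=2C$ in (2.2). A pair in $\mathcal E(C)$ with $C_1\ne C_2$ occurs once on the left and twice on the right. Subtract it once from each side. ∎

## 3. The cohomology as a difference of permutation modules

We place $H^{2i}$ in degree $i$ and write $P_n=H^*(\overline M_{0,n};\Lambda)$ for $n\ge3$.

We use Yuzvinsky's basis [Yu, §3; Ga, §2], recalled in [CG, §2.3]. For $n\geq2$ there are classes $c_I\in H^2(\overline M_{0,n+1};\mathbb Z)$, indexed by the subsets $I\subseteq\{1,\dots,n\}$ with $|I|\ge2$, which $S_n$ permutes. A basis of $H^*(\overline M_{0,n+1};\mathbb Z)$ is given by the monomials
$$\prod_{I\in\mathcal N}c_I^{k_I},\qquad 1\le k_I\le r_I-2 .$$
Here $\mathcal N$ is a family of subsets, any two of which are nested or disjoint. The number $r_I$ counts the maximal proper subsets of $I$ among the members of $\mathcal N$ and the singletons.

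These monomials are exactly our forests with labelled leaves. Hence
$$Q=1+x+Q_{\ge2},\qquad Q_n\cong H^*(\overline M_{0,n+1};\Lambda)\ \text{ as $S_n$-modules for } n\ge2.\tag{3.1}$$

Over $\mathbb Q$, the next proposition is due to Choi, Kiem and Lee [CKL1, Theorem 4.8; CKL2, Theorem 1.3], who used wall-crossing for quasimaps. We give a direct proof that works over $\Lambda$.

**Proposition 3.1.** *For $n\ge3$ we have $Q_n\cong(1+t)P_n\oplus t\,(\operatorname{Alt}^2Q_{\ge2})_n$.*

*Proof.* Write $M=\overline M_{0,n}$, and let $\pi:\mathcal C=\overline M_{0,n+1}\to M$ be the universal curve. Let $\omega$ be the first Chern class of its relative dualizing sheaf.

For $2\le|I|\le n-2$ we have the boundary divisor
$$\Delta_I=\Delta_{I^c}\cong\overline M_{0,I\sqcup\{*\}}\times\overline M_{0,I^c\sqcup\{*\}}.$$
Its pull-back is $E_I+E_{I^c}$, where the smooth divisor $E_I\subset\mathcal C$ is the side of the node that carries the markings $I$. Let $g_I:H^{j-2}(\Delta_I)\to H^j(\mathcal C)$ be pull-back to $E_I$ followed by the Gysin map.

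Choose one $I$ from each complementary pair. We claim that $\pi^*$, $\omega\cup\pi^*$ and the maps $g_I-g_{I^c}$ give an isomorphism
$$H^j(M)\oplus H^{j-2}(M)\oplus\bigoplus_{\{I,I^c\}}H^{j-2}(\Delta_I)\longrightarrow H^j(\mathcal C).\tag{3.2}$$
Pull-backs, cup products and Gysin maps are defined on complexes of sheaves, so (3.2) is induced by a morphism
$$\Lambda_M\oplus\Lambda_M[-2]\oplus\bigoplus_{\{I,I^c\}}\Lambda_{\Delta_I}[-2]\longrightarrow R\pi_*\Lambda_{\mathcal C}.$$
We check that this is an isomorphism on stalks.

Let $\Sigma$ be a fibre of $\pi$. By proper base change, the stalk of the target has cohomology $H^*(\Sigma)$. Here $H^0(\Sigma)=\Lambda$ and $H^1(\Sigma)=0$. The module $H^2(\Sigma)$ has a basis $(e_v)$ dual to the irreducible components of $\Sigma$.

The divisors $\Delta_I$ through the point $[\Sigma]$ correspond bijectively to the nodes of $\Sigma$. Suppose the node of $\Delta_I$ joins a component $u$ on the side of $I$ to a component $v$. Then $E_I$ meets $v$ transversally in one point and misses the other components on that side. The same holds for $E_{I^c}$ and $u$. Since $E_I+E_{I^c}$ restricts trivially to $\Sigma$, the class $E_I-E_{I^c}$ restricts to $2(e_v-e_u)$.

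The dual graph of $\Sigma$ is a tree and $2\in\Lambda^\times$. So these classes form a basis of the submodule of total degree zero. The class $\omega$ has total degree $-2$ and completes them to a basis of $H^2(\Sigma)$. This proves the claim.

The first two maps in (3.2) are $S_n$-equivariant. By (3.1) and the Künneth formula, the sum of $H^*(\Delta_I)$ over *all* $I$ is $(Q_{\ge2}^{\,2})_n$, and the map $\sum_I g_I$ on it is equivariant. The third map in (3.2) is its restriction to the $-1$ eigenspace of the swap. ∎

Put $q_r=\sum_{|C|=r}[C]$ and
$$Y=\sum_{\substack{k\ge1\\ r-k\in\{2,4,6,\dots\}}}t^kq_r,\qquad Z=\sum_{\substack{k\ge1\\ r-k\in\{3,5,7,\dots\}}}t^kq_r,\qquad N=Y+Z=\sum_{T\ne\bullet}[T].$$

**Proposition 3.2.** *In every arity $n\ge3$,*
$$P=Q\,(1-Y)=Q+QZ-QN.\tag{3.3}$$

*Proof.* In arities at least $3$, (3.1) gives $\operatorname{Alt}^2Q=(1+x)Q+\operatorname{Alt}^2Q_{\ge2}$. By Proposition 3.1 and (2.3),
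$$(1+t)P=Q\,\big(1+t+tx-t(q_1+q_3+q_5+\cdots)\big).$$
Since $q_1=x+N$, the second factor is $1+t-t(N+q_3+q_5+\cdots)$. For $r\ge3$, the coefficient of $q_r$ in $t(N+q_3+q_5+\cdots)$ is
$$\begin{aligned}
t^2+t^3+\dots+t^{r-1}&=(1+t)(t^2+t^4+\dots+t^{r-2})&&\text{for $r$ even},\\
t+t^2+\dots+t^{r-1}&=(1+t)(t+t^3+\dots+t^{r-2})&&\text{for $r$ odd}.
\end{aligned}$$
So the second factor equals $(1+t)(1-Y)$. Now cancel $1+t$. ∎

## 4. Cancelling the negative terms

### 4.1. An order on trees

Choose a translation-invariant total order on the free abelian group generated by all trees, for example the lexicographic order for some enumeration. Use it to compare forests.

Now order the trees as follows. The leaf is smallest, and trees $(k,C)$ are compared lexicographically by the triple $(\ell(C),k,C)$. From now on, $<$ refers to this order on trees. It has three properties.

* **(O1)** A tree with fewer leaves is smaller. In particular, every member of $C$ is smaller than $(k,C)$.
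* **(O2)** If $\ell(C)\le\ell(C')$ and $k<k'$, then $(k,C)<(k',C')$.
* **(O3)** Suppose three trees satisfy $k_1+k_2=2k$ and $C_1+C_2=2C$. If $(k_1,C_1)<(k,C)$, then $(k_2,C_2)>(k,C)$.

Property (O3) holds because $\ell$ is additive and the order on triples is translation-invariant.

The *pivot* $\operatorname{piv}F$ of a forest is its largest tree of odd multiplicity. If there is none, put $\operatorname{piv}F=-\infty$. A nonempty forest is *top-odd* or *top-even* according to the parity of the multiplicity of its largest tree.

For $T=(k,C)$ define a forest
$$T^-=\begin{cases}C&\text{if }k=1,\\ \text{the single tree }(k-1,C)&\text{if }k\ge2.\end{cases}$$
Then $[T]=t[T^-]$, and every member of $T^-$ is smaller than $T$. We have $|T^-|\ge3$ if $k=1$, and $|T^-|=1$ if $k\ge2$. So $T^-$ determines $T$.

### 4.2. Slots and debts

We index the positive terms of (3.3) by *slots*. There are three types, and each slot has a *value*.

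* **(a)** A forest $F$, with value $[F]$.
* **(b)** A triple $(A,j,B)$, where $A,B$ are forests, $j\ge1$ and $|B|-j\in\{3,5,7,\dots\}$. Its value is $t^j[A][B]$. We exclude the triples for which $j=1$ and $A+B$ is a top-even forest with at least five members.
* **(c)** An unordered pair $\{A,B\}$, where $A+B$ is a top-even forest with at least five members and $|A|,|B|\notin\{0,2\}$. Its value is $t[\{A,B\}]$.

A *debt* is a pair $(F,T)$ of a forest and a tree $T\ne\bullet$. Its value is $[F][T]$.

**Lemma 4.1.** *In arities at least $3$, $P$ is the sum of the values of all slots minus the sum of the values of all debts.*

*Proof.* The debts sum to $QN$, and the slots of type (a) sum to $Q$. The triples in (b), including the excluded ones, sum to $QZ$. By (3.3), it remains to show that the excluded triples and the slots of type (c) have the same sum.

Fix a top-even forest $D$ with $|D|\ge5$. The terms with $|B|\in\{0,2\}$ on the right of (2.2) equal, one by one, the terms on the left in which one forest has size $0$ or $2$. This is because the other forest then has size at least $3$. Remove these terms and multiply by $t$. What remains is the required equality for $A+B=D$. ∎

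### 4.3. Assigning slots to debts

Let $(F,T)$ be a debt, with $T=(k,C)$. There are six cases. In Cases 1–5 we assign to the debt one slot of the same value. In Case 6 we assign a set of slots.

**Case 1: $\operatorname{piv}F<T$ and $T\notin F$.**

Assign the forest $F+T$. The values agree by (2.1).

**Case 2: $\operatorname{piv}F\ge T$, and either $k\ge2$ or $F$ is top-odd.**

Let $V=\operatorname{piv}F$, and let $m$ be its multiplicity in $F$. Assign
$$(F,k,C)\ \text{ if $|C|-k$ is odd},\qquad (F-mV,\;k,\;C+mV)\ \text{ if $|C|-k$ is even}.$$
The size condition in (b) holds because $|C|-k\ge2$ and $m$ is odd. All members of $C$ are smaller than $T\le V$. So if $k=1$, then $F+C$ is top-odd and the triple is not excluded. Also $V\notin C$, so the values agree by (2.1).

Call a debt *residual* if it is in neither Case 1 nor Case 2. For a residual debt, $F$ contains a tree $\ge T$, since otherwise we would be in Case 1. Then $F$ is top-even, since otherwise we would be in Case 2. Moreover,
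$$\text{if the debt is residual and $k\ge2$, then $\operatorname{piv}F<T$ and $T\in F$.}\tag{4.1}$$
In that situation $T$ has even multiplicity in $F$.

A residual debt therefore has $|F|\ge2$. If $|F|=2$, then $F$ has no pivot, so $F=2T$. If $|F|=3$ and $k\ge2$, then $F=2T+W$ for a tree $W<T$. Hence the following four cases partition the residual debts.

**Case 3: the debt is residual, and either $|F|\ge4$, or $|F|=3$ and $k=1$.**

Assign $\{F,T^-\}$. The largest tree of $F$ exceeds all members of $T^-$. So $F+T^-$ is top-even and $F\ne T^-$. The size conditions in (c) hold, and the value is $t[F][T^-]=[F][T]$.

**Case 4: $k\ge2$ and $F=2T+W$, with $W<T$ and $W\ne T^-$.**

Assign $(0,1,F+T^-)$. This is a slot because $|F+T^-|=4$. The values agree by (2.1).

**Case 5: either $k\ge2$ and $F=2T+T^-$, or $F=2T$ and the largest tree of $C$ has multiplicity one in $C$.**

Put $D=F+C$, and let $W$ be the largest tree of $D$ other than $T$. Thus $W$ is $T^-$ in the first alternative and the largest tree of $C$ in the second. In both, $W$ has multiplicity one in $D$, the forest $D$ is top-even, and $|D|\ge k+4$. By (2.1),
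$$[F][T]=t^k[D]=t^k[W][D-W].$$
Assign the slot
$$\begin{cases}\{W,\,D-W\}&\text{if }k=1,\\ (0,\,k,\,D)&\text{if $k\ge2$ and $|D|-k$ is odd},\\ (W,\,k,\,D-W)&\text{if $k\ge2$ and $|D|-k$ is even}.\end{cases}$$

**Case 6: $F=2T$ and the largest tree of $C$ has multiplicity at least two in $C$.**

Call such a tree $T$ *exceptional*. We assign one slot for each $\{C_1,C_2\}\in\mathcal E(C)$. Number the two forests, once and for all, so that
$$\ell(C_1)\le\ell(C)\le\ell(C_2).$$

Let $W$ be the largest tree of $C$. It occurs at least twice and $|C|\ge3$, so $\ell(C_2)\ge\ell(C)>2\ell(W)$. Each member of $C_2$ is a member of $C$ and has at most $\ell(W)$ leaves. Hence $|C_2|\ge3$, and so $|C_2|\ge4$ by parity. Put
$$k_2=\min(2k,\ |C_2|-2),\qquad k_1=2k-k_2 .$$
Then $k_2$ is even and $2\le k_2\le|C_2|-2$.

We have $|C_1|+|C_2|=2|C|\ge2k+4$. So if $k_1>0$, then $k_1=2k+2-|C_2|\le|C_1|-2$, and $(k_1,C_1)$ is a tree. Let $A$ be this single tree if $k_1>0$, and let $A=C_1$ if $k_1=0$. Assign
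$$(A,\;k_2,\;C_2+T).$$
This is a slot of type (b), because $k_2\ge2$ and $|C_2|+1-k_2$ is odd and at least $3$. Since $T\notin C_2$, its value is $t^{2k}[T][C_1][C_2]$.

The debt has value $[2T][T]=t^{2k}[T]\operatorname{Sym}^2[C]$. By Corollary 2.2, the sum of the values of the assigned slots minus the value of the debt is
$$t^{2k}[T]\sum_{\mathcal O(C)}[C_1][C_2].\tag{4.2}$$

**Lemma 4.2.** *No slot is assigned twice.*

*Proof.* We treat the three types of slot separately.

*Type (a).* These arise only in Case 1. There $T=\operatorname{piv}(F+T)$, so the slot determines the debt.

*Type (c).* These arise in Case 3, and in Case 5 with $k=1$. In Case 3, $F$ is the side of the pair containing the largest tree, and the other side $T^-$ determines $T$. In Case 5, $T$ is the largest tree of $D$, and $F=D-C$. So there is no repetition within either case.

Suppose a slot $\{W,D-W\}$ from Case 5 equals a slot $\{F',T'^-\}$ from Case 3. Then $F'=D-W$ and $T'^-=W$. Since $|T'^-|=1$, the root weight of $T'$ is at least $2$. By (4.1), $T'\in F'$. But $T'>W$, and the only tree of $D$ larger than $W$ is $T$, whose root weight is $1$. This is a contradiction.

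*Type (b).* For a slot $(A,j,B)$, put $V=\operatorname{piv}(A+B)$, and let $B^\circ$ be $B$ with all copies of $V$ removed.

Suppose the slot comes from Case 2. Then $A+B=F+C$, and all members of $C$ are smaller than $\operatorname{piv}F$. Hence $V=\operatorname{piv}F$ and $B^\circ=C$. So the slot determines $T=(j,B^\circ)$ and $F=A+B-B^\circ$. It also satisfies the condition
$$(j,B^\circ)\text{ is a tree, and }(j,B^\circ)\le V.\tag{$*$}$$

Suppose instead that the slot comes from Case 4, 5 or 6. Then $T$ is the largest tree of $B$, so the slot determines $T$. It also determines the case and the remaining data:

* In Case 4, $T$ occurs twice in $B$, $j=1$, and $F=B-T^-$.
* In Case 5, $T$ occurs twice in $B$, $j\ge2$, and $F=A+B-C$.
* In Case 6, $T$ occurs once in $B$, $C_2=B-T$, and $C_1=2C-C_2$.

It remains to show that a slot from Case 4, 5 or 6 never satisfies $(*)$. Suppose it does. In all three cases, every member of $A+B$ has at most $\ell(T)$ leaves. In Case 6 this uses $\ell(C_1)\le\ell(C)$.

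If $V\ne T$, then $T\in B^\circ$. The tree $(j,B^\circ)$ then has more than $\ell(T)\ge\ell(V)$ leaves, which contradicts $(*)$ by (O1). So $V=T$.

This is impossible in Cases 4 and 5, where $T$ has multiplicity two in $A+B$. In Case 6 it gives $(j,B^\circ)=(k_2,C_2)$. If $k_1=0$, then $k_2=2k>k$, and $(k_2,C_2)>T$ by (O2). If $k_1>0$, then $A+B=(k_1,C_1)+T+C_2$, so $V=T$ forces $(k_1,C_1)<T$. Then $(k_2,C_2)>T$ by (O3). Either way $(*)$ fails. ∎

### 4.4. Proof of Theorem A

Call a slot *free* if it is not assigned in §4.3.

**Theorem 4.3.** *For $n\ge3$, the graded $\Lambda[S_n]$-module $H^*(\overline M_{0,n};\Lambda)$ is isomorphic to the arity $n$ part of*
$$\bigoplus_{s\text{ free slot}}\operatorname{value}(s)\ \oplus\bigoplus_{\substack{T=(k,C)\\ \text{exceptional}}}\ \bigoplus_{\{C_1,C_2\}\in\mathcal O(C)}t^{3k}\,[C][C_1][C_2].\tag{4.3}$$

*Proof.* Start from Lemma 4.1. By Lemma 4.2, we may subtract each debt from the slots assigned to it. The difference is zero in Cases 1–5 and is (4.2) in Case 6. So the two modules have the same class in $K_n[t]$. By §2.1 they are isomorphic. ∎

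Every summand of (4.3) is the permutation module on a transitive set of leaf labellings, placed in a single degree. Let $\mathcal B_{n,i}$ be the disjoint union of these sets in arity $n$ and degree $i$. Nothing in its definition depends on $p$. This proves Theorem A. ∎

**Examples.** Write $h_a=\operatorname{Sym}^a x$ for the trivial $S_a$-module. Formula (4.3) gives
$$H^4(\overline M_{0,7})\cong h_1\operatorname{Sym}^2h_3+h_4h_3+h_5h_2+h_7,$$
of rank $70+35+21+1=127$.

Case 6 first occurs in arity $9$, for $T=(1,3\bullet)$. It uses the slots $(0,2,6\bullet+T)$ and $(2\bullet,2,4\bullet+T)$, and leaves the remainder $t^3h_5h_3h_1$. The result is
$$\begin{aligned}H^6(\overline M_{0,9})\cong{}&\operatorname{Sym}^3h_3+h_2h_1\operatorname{Sym}^2h_3+h_3^3+h_4h_3h_2+h_4^2h_1\\&+2h_5h_3h_1+2h_5h_4+h_6h_3+h_8h_1,\end{aligned}$$
of rank $280+2520+1680+1260+630+1008+252+84+9=7723$. Both ranks agree with the known Betti numbers.

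## 5. Proof of Theorem B

We will use the following observation. An $S_m$-stable basis of $H^*(\overline M_{0,m})$ gives a basis of $H^*(\overline M_{0,I})$ for every $m$-element set $I$, independent of the numbering of $I$. Fix one such homogeneous basis for each $m$. The Künneth basis of a product $\prod_v\overline M_{0,I_v}$ is then permuted by every automorphism that permutes factors and markings.

**Part 1.** Let $X$ be a smooth projective $S_n$-variety with an invariant simple normal crossings divisor, called its boundary. Its closed strata are the connected components of intersections of boundary components, including $X$ itself. After a blow-up, the boundary is the preimage of the old boundary.

Call $X$ *good* if, for every closed stratum $S$, the module $H^*(S;\Lambda)$ has a homogeneous basis permuted by the stabilizer of $S$.

The strata of $\overline M_{0,n}$ are products $\prod_v\overline M_{0,I_v}$ over the vertices of a dual tree. Their stabilizers act by permuting factors and markings. So $\overline M_{0,n}$ is good, by Theorem A and the observation above.

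Let $X$ be good, and blow it up along an invariant disjoint union $L$ of strata, with exceptional divisor $E$. In local coordinates this is the blow-up of a coordinate subspace. The new strata are therefore of two kinds:

* strict transforms $\widetilde S=\operatorname{Bl}_{S\cap L}S$ of strata $S\not\subset L$;
* components of $\widetilde S\cap E$, which are the projectivized normal bundles $\mathbb P(N_{W/S})$ of the components $W$ of $S\cap L$.

Each such $W$ is a stratum of $X$. If $c_W$ is its codimension in $S$, then
$$H^*(\widetilde S)\cong H^*(S)\oplus\bigoplus_W\bigoplus_{a=1}^{c_W-1}H^{*-2a}(W),\qquad H^*(\mathbb P(N_{W/S}))\cong\bigoplus_{a=0}^{c_W-1}H^{*-2a}(W).$$
These isomorphisms use only pull-backs, Gysin maps and powers of the invariant class $[E]$. So they are equivariant for the relevant stabilizers. Restrictions and inductions of permutation modules are permutation modules, so the blow-up is good. Part 1 follows by induction on the number of blow-ups.

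The supermaximal model of [CG] is obtained from $\overline M_{0,n}$ by blowing up all boundary strata in order of increasing dimension. At each step the strict transforms of the strata of the current dimension are disjoint, because their intersections have already been blown up. So Part 1 applies to it.

**Part 2.** We use rational coefficients. We prove by induction on $r$ that the cohomology lies in even degrees and has a homogeneous basis permuted by $S_n$. The case $r=0$ is Theorem A.

Let $\mathbb C^*$ act on $\mathbb P^r$ fixing a point and a hyperplane. We use the following results of Oprea [Op, Theorem 1 and §§1–2].

* The stack $\overline M_{0,n}(\mathbb P^r,d)$ has a filtrable Białynicki-Birula decomposition. Its cells are affine fibrations over fixed loci $\mathcal F_\Gamma$, indexed by decorated trees $\Gamma$ with $n$ numbered legs.
* We have $H^*(\mathcal F_\Gamma)=H^*(\Pi_\Gamma)^{\operatorname{Aut}\Gamma}$, where $\Pi_\Gamma$ is a product over the vertices of $\Gamma$. The factors are spaces $\overline M_{0,I_v}$ and $\overline M_{0,I_v}(\mathbb P^{r-1},d_v)$, where $I_v$ is the set of flags at $v$. Unstable factors are read as a point or as $\mathbb P^{r-1}$.

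The group $S_n$ commutes with $\mathbb C^*$. It therefore permutes the cells and preserves the partial order generated by their closure relations. Filtering by height in this order gives an $S_n$-stable filtration.

By induction the cells have no odd cohomology, so the Gysin sequences of the filtration break into short exact sequences. By Maschke's theorem,
$$H^*(\overline M_{0,n}(\mathbb P^r,d))\cong\bigoplus_\Gamma H^{*-2c_\Gamma}(\Pi_\Gamma)^{\operatorname{Aut}\Gamma}$$
as graded $S_n$-modules, where $c_\Gamma$ is the codimension of the cell.

Let $G_\Gamma$ be the group of automorphisms of $\Gamma$ that are allowed to permute the legs. Then $G_\Gamma/\operatorname{Aut}\Gamma$ is the stabilizer of $\Gamma$ in $S_n$. By the induction hypothesis, the observation at the start of this section also applies to the stable map factors. So $H^*(\Pi_\Gamma)$ has a homogeneous basis permuted by $G_\Gamma$.

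The sums over the $\operatorname{Aut}\Gamma$-orbits of this basis form a basis of the invariants, and the stabilizer of $\Gamma$ permutes them. Inducing to $S_n$ completes the proof. ∎
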